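\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\widetilde X}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Contact graphs and trees of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hagen's theorem that the contact graph of a CAT(0) cube complex is quasi-isometric to a tree. Each hyperplane is assigned a word listing, grade by grade, the hyperplanes that separate a point of its carrier from a base point. Distance in the resulting tree of words differs from distance in the contact graph by at most $4$. The proof needs no disc diagrams, no convexity, and no criterion for recognizing quasi-trees.
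\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A CAT(0) cube complex $\X$ is covered by the carriers of its hyperplanes, and the intersection graph of this covering is the \emph{contact graph} $\Gamma$. Hagen proved that $\Gamma$ is always a quasi-tree~\cite[Theorem~4.1]{Hagen}, and deduced that cocompactly cubulated groups are weakly hyperbolic relative to their hyperplane stabilizers.

The purpose of this paper is to prove Hagen's theorem by writing down a tree and comparing the two metrics directly. In Section~\ref{sec:main}, we obtain:

\begin{thmA}
The contact graph $\Gamma$ of any CAT(0) cube complex is quasi-isometric to a tree. More precisely, there are a simplicial tree $\T$ and a map $w\colon\Gamma^{(0)}\to\T^{(0)}$ that changes distances by at most $4$ and whose image comes within $4$ of every vertex of $\T$.
\end{thmA}

Hagen gave two proofs, both using disc diagrams. The first verifies Manning's bottleneck criterion~\cite{Manning}. The second grades the hyperplanes by distance from a base vertex of $\Gamma$, partitions each grade into \emph{roots}, and shows that roots have diameter at most $5$; see also~\cite{ChepoiHagen}. Behrstock, Hagen and Sisto treated factored contact graphs~\cite[Section~8]{BHS}, and Valiunas treated quasi-median graphs~\cite[Theorem~A]{Valiunas}, by constructing hierarchy paths and then applying Manning's criterion. Genevois used separating hyperplanes to estimate distances in crossing and contact graphs, and to show that the latter are $3$-hyperbolic; see~\cite[Appendix~A]{GenSurvey} and~\cite[Section~3]{GenTranslation}.

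The shortest earlier proofs of the theorem that we know of thus combine a lemma of cubical geometry with Manning's theorem, which is left to construct the tree and the quasi-isometry. We need neither. The only cubical input is that hyperplanes separate, that carriers are connected, and that a geodesic crosses no hyperplane twice. The tree consists of words, and the two required inequalities come from two consecutive letters: the last at which a pair of words agree, and the first at which they differ.

Several ingredients are borrowed. The grading is from Hagen's second proof, and Lemma~\ref{lem:sep}.(1) is the opening observation of his first. Lemma~\ref{lem:sep}.(2) rests on the familiar projection of paths in $\X$ to paths in $\Gamma$. The length of a common initial segment plays the part of the Gromov product, as in Gromov's approximation of hyperbolic spaces by trees~\cite{Gromov}. It is also known that every quasi-tree is within some additive constant of a tree~\cite{CDNRV,Kerr}. Our contribution is the encoding of hyperplanes by words, and the proof that it yields.

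Section~\ref{sec:further}, which is not needed for the theorem, recovers the sharp bound on diameters of roots and extends the proof to other graphs. Section~\ref{sec:prelim} fixes notation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperplanes}
Throughout, $\X$ is a CAT(0) cube complex that is not a single point. It need not be finite-dimensional or locally finite. Paths in $\X$ are edge-paths in the $1$-skeleton. We use the following basic facts, due to Sageev~\cite{Sageev}; see also~\cite{Chepoi}.
\begin{itemize}
\item[(H1)] Each hyperplane $H$ cuts $\X$ into two halfspaces. Each $1$-cube is \emph{dual} to exactly one hyperplane, the only one that separates its endpoints.
\item[(H2)] The \emph{carrier} $N(H)$, the union of the closed cubes meeting $H$, is a connected subcomplex containing all $1$-cubes dual to $H$.
\item[(H3)] A geodesic path contains at most one $1$-cube dual to any given hyperplane. So every hyperplane that it crosses separates its endpoints.
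\end{itemize}

\subsection{Contact graphs and grades}
The vertices of $\Gamma$ are the hyperplanes, and distinct hyperplanes $U,V$ are adjacent when $N(U)\cap N(V)\neq\emptyset$. This graph is connected, since $\X$ is. We write $d$ for its metric. As usual, it suffices to define quasi-isometries of graphs on their vertex sets.

Fix a hyperplane $O$ and a $0$-cube $o\in N(O)$. The \emph{grade} of a hyperplane $U$ is $|U|=d(O,U)$. For each $U$, take a $1$-cube dual to $U$, and let $x_U\in N(U)$ be the endpoint that $U$ separates from $o$.

\subsection{Trees of words}
A \emph{word} is a finite sequence, whose terms are its \emph{letters}. A nonempty set of words that is closed under taking initial segments is the vertex set of a tree: join each nonempty word to the word obtained by deleting its last letter. In this tree, words of lengths $p$ and $q$ whose longest common initial segment has length $k$ are at distance $p+q-2k$.

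\section{The contact graph is a quasi-tree}\label{sec:main}

\begin{defn}[Word of a hyperplane]\label{defn:word}
For a hyperplane $U$, let $S_k(U)$ be the set of grade-$k$ hyperplanes separating $o$ from $x_U$, and let
\[
w(U)=\bigl(S_1(U),S_2(U),\ldots,S_{|U|}(U)\bigr).
\]
Let $\T$ be the tree of all initial segments of the words $w(U)$.
\end{defn}

\begin{thm}\label{thm:main}
For all hyperplanes $U,V$,
\[
\bigl|\,d(U,V)-d_{\T}(w(U),w(V))\,\bigr|\leq 4,
\]
and every vertex of $\T$ is within distance $4$ of the image of $w$. In particular, $\Gamma$ is quasi-isometric to the tree $\T$.
\end{thm}

\begin{proof}
We use the two observations in Lemma~\ref{lem:sep} below. First, no letter of $w(U)$ is the empty set: the last letter contains $U$, and the others are nonempty by Lemma~\ref{lem:sep}.(2), applied to $o\in N(O)$ and $x_U\in N(U)$.

Let $k$ be the length of the longest common initial segment of $w(U)$ and $w(V)$, so that their distance in $\T$ is
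\[
D=|U|+|V|-2k.
\]

\textbf{The last common letter gives $d(U,V)\leq D+4$.} If $k=0$, then $d(U,V)\leq D$ by the triangle inequality. Otherwise, choose $H\in S_k(U)=S_k(V)$. It separates $o$ from both $x_U$ and $x_V$, so Lemma~\ref{lem:sep}.(1) gives
\[
k+d(H,U)\leq|U|+2\qquad\text{and}\qquad k+d(H,V)\leq|V|+2.
\]
Adding these yields $d(U,V)\leq D+4$.

\textbf{The first differing letter gives $d(U,V)\geq D-4$.} If $k=\min(|U|,|V|)$, then $d(U,V)\geq\bigl||U|-|V|\bigr|=D$. Otherwise, some $H$ lies in exactly one of $S_{k+1}(U)$ and $S_{k+1}(V)$. It has grade $k+1$ and separates $x_U$ from $x_V$, so Lemma~\ref{lem:sep}.(1) gives
\[
d(U,V)+2\geq d(U,H)+d(H,V)\geq(|U|-k-1)+(|V|-k-1)=D-2.
\]

\textbf{Coarse surjectivity.} Let $t$ be the initial segment of length $j$ of some $w(U)$, and let $V$ be the grade-$j$ vertex on a geodesic from $O$ to $U$. Since $w(V)$ also has length $j$, the geodesic of $\T$ from $w(V)$ to $w(U)$ passes through $t$. This geodesic has length at most $d(V,U)+4=|U|-j+4$, and the part after $t$ has length $|U|-j$. Hence $d_{\T}(w(V),t)\leq4$.
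\end{proof}

\begin{lem}\label{lem:sep}
Let $U,V$ be hyperplanes, and let $x\in N(U)$ and $y\in N(V)$ be $0$-cubes.
\begin{enumerate}
\item If $H$ separates $x$ from $y$, then every path in $\Gamma$ from $U$ to $V$ has a vertex within distance $1$ of $H$. In particular,
\[
d(U,H)+d(H,V)\leq d(U,V)+2.
\]
\item For each integer $k$ with $0<k<d(U,V)$, some hyperplane $H$ separating $x$ from $y$ satisfies $d(U,H)=k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The carriers of the vertices of the path have connected union, and this union contains $x$ and $y$. So one of these carriers contains a $1$-cube dual to $H$, and hence meets $N(H)$. For the inequality, take the path to be a geodesic.

(2) Let $H_1,\ldots,H_m$ be the hyperplanes crossed, in order, by a geodesic of $\X$ from $x$ to $y$. Each separates $x$ from $y$. Consecutive terms of $U,H_1,\ldots,H_m,V$ have intersecting carriers, so along this sequence $d(U,\cdot)$ goes from $0$ to $d(U,V)$ in steps of size at most $1$. It therefore takes the value $k$ at some $H_i$.
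\end{proof}

\section{Roots, bottlenecks, and other graphs}\label{sec:further}

\subsection{Roots and bottlenecks}
Two hyperplanes of grade $n$ lie in the same \emph{root} if they are joined by a path in $\Gamma$ whose vertices all have grade at least $n$. The following is the estimate behind Hagen's second proof~\cite[Lemma~4.3]{Hagen}; Chepoi and Hagen observed that it is sharp~\cite{ChepoiHagen}.

\begin{prop}\label{prop:roots}
If $U$ and $V$ lie in the same root, then $d(U,V)\leq5$.
\end{prop}

To get the sharp constant, we use two more standard facts (see~\cite{Chepoi} and~\cite[Section~2.2]{HagenFacing}). Any three $0$-cubes have a \emph{median}, a $0$-cube lying in every halfspace that contains two of them. Also, if a $0$-cube $m$ is not in $N(W)$, then the first hyperplane crossed by a shortest path from $m$ to $N(W)$ separates $m$ from $N(W)$.

\begin{proof}[Proof of Proposition~\ref{prop:roots}]
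Let $n=|U|=|V|$. Since $d(U,V)\leq2n$, we may assume that $n\geq3$. By Lemma~\ref{lem:sep}.(1), every hyperplane separating $x_U$ from $x_V$ has grade at least $n-1$. Let $m$ be the median of $o,x_U,x_V$. It suffices to find a hyperplane $H$ with $m\in N(H)$ and $d(H,U)\leq2$. Indeed, by symmetry there is then such a hyperplane $H'$ for $V$, and $d(H,H')\leq1$.

Let $O=U_0,\ldots,U_n=U$ be a geodesic of $\Gamma$. If $m\in N(U_{n-2})$, take $H=U_{n-2}$. Otherwise, choose $H$ with $m\in N(H)$ that separates $m$ from $N(U_{n-2})$.

Suppose that $H$ separates $m$ from $x_U$. Then $o$ and $x_V$ lie on the same side of $H$ as $m$, so $|H|\geq n-1$. But $H$ also separates $o$ from the $0$-cubes of $N(U_{n-3})\cap N(U_{n-2})$, so Lemma~\ref{lem:sep}.(1), applied to the path $U_0,\ldots,U_{n-3}$, gives $|H|\leq n-2$. This is a contradiction.

Hence $H$ separates $x_U$ from the $0$-cubes of $N(U_{n-2})\cap N(U_{n-1})$. Lemma~\ref{lem:sep}.(1), applied to the path $U_{n-1},U_n$, gives $d(H,U)\leq2$.
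\end{proof}

\begin{rem}[Bottlenecks]
Lemma~\ref{lem:sep} also replaces the disc diagram argument in Hagen's first proof. Given a geodesic $U_0,\ldots,U_n$ of $\Gamma$ and $0<k<n$, take $H$ as in part~(2), with $d(U_0,H)=k$. By part~(1), $H$ is within $1$ of some $U_i$, and necessarily $|i-k|\leq1$. By part~(1) again, every path from $U_0$ to $U_n$ passes within $1$ of $H$, and hence within $3$ of $U_k$.
\end{rem}

\subsection{Other graphs}
Section~\ref{sec:main} uses nothing about $\X$ beyond (H1)--(H3), so it applies in two wider settings.

\begin{rem}[Partial cubes]
Let $X$ be an isometrically embedded subgraph of a hypercube, with at least one edge. Call each nonconstant coordinate $H$ a hyperplane, and let $N(H)$ be any connected subgraph containing all edges of $X$ along which $H$ changes. Theorem~\ref{thm:main} and its proof hold verbatim for the intersection graph of the family $\{N(H)\}$. These subgraphs need not be convex.
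\end{rem}

\begin{rem}[Quasi-median graphs]
In a quasi-median graph, a hyperplane delimits two or more \emph{sectors}, carriers are connected, and each hyperplane crossed by a geodesic separates its endpoints~\cite[Section~2]{GenThesis}. So Lemma~\ref{lem:sep} holds with the same proof. Choose $x_U\in N(U)$ separated from $o$ by $U$, and let $S_k(U)$ be the set of sectors of grade-$k$ hyperplanes that contain $x_U$ but not $o$. A common letter again provides a hyperplane separating $o$ from both $x_U$ and $x_V$, and a differing letter provides one separating $x_U$ from $x_V$. This proves Valiunas's theorem that these contact graphs are quasi-trees, with the constants of Theorem~\ref{thm:main}.
\end{rem}

\end{document}
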